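\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Killip--Simon problem for $\beta$-ensembles\\ and Brownian motion on isospectral tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

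\begin{document}
\maketitle

\begin{abstract}
The Killip--Simon sum rule describes large deviations of the tridiagonal model of Dumitriu and Edelman. For a convex potential the typical behavior of this model is known too: by a theorem of Krishnapur, Rider and Vir\'ag its entries stay near a deterministic curve. When the spectrum has gaps, the deterministic theory changes. Eichinger and Yuditskii showed that a Jacobi matrix of Killip--Simon class follows the isospectral torus with a drifting phase. We find the typical behavior of the random model in the presence of gaps, for every $\beta>0$ and any number of gaps, up to the first critical time of the potential. The entries follow a slowly shrinking family of isospectral tori with precision $N^{-1/2+\ve}$. The phase, however, is random at order one. It converges to a Brownian motion whose clock is the period matrix of the moving hyperelliptic curve, conditioned to end on the integer lattice. The endpoint is the vector of numbers of eigenvalues in the bands. The proof uses the Markov property of the model, exponential tilting of the spectral weights, and a rigidity property of discrete Gaussian laws.
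\end{abstract}

\section{Introduction}

\subsection{Main result}

We group the entries of a Jacobi matrix in pairs $x_k=(b_k,a_{k+1})$, $k\ge0$. The pairs that belong to a probability measure $\sigma$ are denoted by $x_k(\sigma)$.

\medskip\noindent
\textit{(1) Killip--Simon Theorem} \cite{KS}. One has $\sum|x_k(\sigma)-(0,1)|^2<\infty$ exactly when the essential support of $\sigma$ is $E=[-2,2]$ and
\begin{equation}\label{ks}
\int_E|\log\sigma'(x)|\operatorname{dist}(x,\R\setminus E)^{1/2}dx+\sum_{y\in\operatorname{supp}\sigma\setminus E}\operatorname{dist}(y,E)^{3/2}<\infty .
\end{equation}

Now let $E$ consist of $g+1$ intervals $E^0,\dots,E^g$ (the bands), and let $R_E$ be the monic polynomial whose zeros are their endpoints. For functions on $E$ put
$$
D(f_1,f_2)=\frac1{2\pi}\iint\nabla Hf_1\cdot\nabla Hf_2 ,
$$
where $Hf$ is the harmonic extension of $f$ to $\bar{\mathbb C}\setminus E$. Let $\omega=(\omega_1,\dots,\omega_g)$ be the harmonic measures of $E^1,\dots,E^g$, and set
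$$
\mu=\omega(\infty),\qquad I(f)=\big(D(f,\omega_j)\big)_{j=1}^g,\qquad \cC=\big(D(\omega_i,\omega_j)\big)_{i,j=1}^g>0 .
$$
The functional $I$ is integration against a vector measure on $E$, and
\begin{equation}\label{Ilog}
I(\log|\cdot-y|)=\mu-\omega(y).
\end{equation}
The matrix $i\pi\cC$ is the period matrix of the curve $w^2=R_E(z)$.

\medskip\noindent
\textit{(2) Widom Theorem} \cite{Wi}, see also \cite{CSZ,Te}. There is a real analytic map $\cX_E:\T^g=\R^g/\Z^g\to\R^2$, given by theta functions, with the following properties. The sequences $\{\cX_E(\alpha-k\mu)\}_{k\in\Z}$, $\alpha\in\T^g$, parametrize the isospectral torus of $E$. If $d\sigma=\rho\sqrt{|R_E|}\,dx$ on $E$ with a positive continuous $\rho$, then
\begin{equation}\label{widom}
x_k(\sigma)-\cX_E(\alpha(\sigma)-k\mu)\to0,\qquad\alpha(\sigma):=-\tfrac12I(\log\rho).
\end{equation}
We use \eqref{widom} to fix the origin of the torus.

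\medskip\noindent
\textit{(3) Eichinger--Yuditskii Theorem} \cite{EY,Yu}. A measure with essential support $E$ satisfies \eqref{ks} if and only if
\begin{equation}\label{ey}
x_n=\cX_E(\alpha_n)+\epsilon_x(n),\qquad\alpha_{n+1}=\alpha_n-\mu+\epsilon_\alpha(n),\qquad\epsilon_x,\epsilon_\alpha\in\ell^2 .
\end{equation}
The periodic case is due to Damanik, Killip and Simon \cite{DKS}.

\medskip
There is a natural probability law behind these theorems. Let $V$ be a real polynomial of even degree with positive leading coefficient, and let $\beta>0$. Take $\lambda_1,\dots,\lambda_N$ with density proportional to
\begin{equation}\label{gas}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-\frac{\beta N}2V(\lambda_i)},
\end{equation}
and independent weights $(w_i)$ with the Dirichlet$(\beta/2,\dots,\beta/2)$ law. Let $J$ be the $N\times N$ Jacobi matrix of $\sum w_i\delta_{\lambda_i}$. For $\beta=1,2,4$ this is what the Lanczos algorithm returns for an invariant random matrix.

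\medskip\noindent
\textit{(4) Dumitriu--Edelman Theorem} \cite{DE}, \cite{KRV}. The entries of $J$ have density proportional to
\begin{equation}\label{tri}
e^{-\frac{\beta N}2\tr V(J)}\prod_{k=1}^{N-1}a_k^{\beta(N-k)-1}.
\end{equation}

Gamboa, Nagel and Rouault \cite{GNR} obtained (1) from the large deviations of this model, and they considered several cuts in \cite{GNR2}. We ask what a \emph{typical} $J$ looks like. For convex $V$ the answer is in \cite{KRV}: $x_n$ is close to a deterministic function of $n/N$. With several cuts the density \eqref{tri} is far from log-concave. The closest results that we know are of two kinds. The deterministic recurrence coefficients of the weight $e^{-NV}$ were found in \cite{DKMVZ}. Ding and Trogdon \cite{DT} treated Lanczos coefficients of random matrices with several bands for $n$ up to a small power of $N$, where the phase is still deterministic to leading order.

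For $0\le t<1$ let $\nu_t$ be the probability measure that minimizes $\iint\log|x-y|^{-1}d\nu\,d\nu+\frac1{1-t}\int Vd\nu$, and let $E_t$ be its support. The density of $\nu_t$ is $|h_t|\sqrt{|R_{E_t}|}$ with a polynomial $h_t$. The objects attached to $E_t$ will be written $\cX_t,\mu_t,\cC_t,\omega^t,D_t,I_t$.

\begin{definition}
The potential $V$ is \emph{regular on $[0,T]$} if for all $t\in[0,T]$ the set $E_t$ has $g+1$ bands, $h_t$ has no zeros on $E_t$, and the Euler--Lagrange inequality is strict outside $E_t$.
\end{definition}

Regularity is an open condition in $t$. The bands shrink strictly, with analytic endpoints \cite{KM}. The masses $\be_t=(\nu_t(E_t^j))_{j=1}^g$ satisfy \cite{BR}
\begin{equation}\label{br}
(1-t)\be_t=\be_0-\int_0^t\mu_s\,ds .
\end{equation}
We fix smooth compactly supported functions $\chi=(\chi_1,\dots,\chi_g)$ such that $\chi_j=1$ near $E^j_0$ and $\chi_j=0$ near the other bands of $E_0$. Let $\bn\in\Z^g$ count the eigenvalues in small fixed neighborhoods of $E_0^1,\dots,E_0^g$. Finally, put
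$$
\vartheta_t(y)=\sum_{k\in\Z^g}e^{-\frac{2\pi^2}\beta\langle\cC_tk,k\rangle+2\pi i\langle k,y\rangle}
=\mathrm{const}\cdot\sum_{m\in\Z^g}e^{-\frac\beta2\langle\cC_t^{-1}(m-y),m-y\rangle}.
$$
The normalized terms of the last sum define the \emph{discrete Gaussian law} $\mathcal N_\Z(y,\cC_t/\beta)$.

\medskip\noindent
\textit{(5) Shcherbina Theorem} \cite{Sh}; see Borot and Guionnet \cite{BG} for analytic $f$ and all orders, and \cite{Pa} for $\beta=2$. Fix $t\in[0,T]$. Consider \eqref{gas} with $M$ in place of $N$ and $V/(1-t)$ in place of $V$, and let $X(f)=\sum f(\lambda_i)-M\int f\,d\nu_t$. There is a linear functional $\fa_t$ such that for every real $f\in C_c^\infty(\R)$, as $M\to\infty$,
\begin{equation}\label{sh}
\E\,e^{X(f)}=(1+o(1))\,e^{\fa_t(f)+\frac1{2\beta}D_t(f,f)}\,
\frac{\vartheta_t(M\be_t+u_t+I_t(f)/\beta)}{\vartheta_t(M\be_t+u_t)},\qquad u_t=\fa_t(\chi).
\end{equation}
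We have written their formula in terms of the Dirichlet form. In particular, the law of $\bn$ is close to $\mathcal N_\Z(c_N,\cC_0/\beta)$, where $c_N=N\be_0+u_0$.

\medskip
Let $W(t)$, $t\in[0,T]\cup\{*\}$, be the centered Gaussian process in $\R^g$ with independent increments and
$$
\operatorname{Cov}W(t)=\frac{\cC_0-\cC_t}\beta,\qquad\operatorname{Cov}W(*)=\frac{\cC_0}\beta ,
$$
where $*$ is a terminal time later than $T$. For $c\in\T^g$ let $B^c$ be $W$ conditioned on $c+W(*)\in\Z^g$.

\begin{theorem}\label{main}
Let $\beta>0$, $g\ge1$, and let $V$ be regular on $[0,T]$. There are phases $\alpha_n\in\T^g$, each depending on a bounded number of pairs $x_n,x_{n+1},\dots$, with the following properties.
\begin{itemize}
\item[(i)] For every $\ve>0$ there is $\gamma>0$ such that for large $N$, with probability at least $1-e^{-N^\gamma}$,
$$
x_n=\cX_{n/N}(\alpha_n)+\epsilon_x(n),\qquad\alpha_{n+1}=\alpha_n-\mu_{n/N}+\epsilon_\alpha(n),
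$$
with $|\epsilon_x(n)|+|\epsilon_\alpha(n)|\le N^{-1/2+\ve}$ for all $\log^2N\le n\le TN$.
\item[(ii)] Let $\kappa(t)=\alpha(\nu_t)+u_t-u_0$. For $t\in(0,T]$ and $n=\lfloor tN\rfloor$ one can write
\begin{equation}\label{phase}
\alpha_n=\kappa(t)-N\int_0^{n/N}\mu_s\,ds-B_N(t)\pmod{\Z^g}
\end{equation}
with random $B_N(t)\in\R^g$ such that, along every sequence on which $c_N\to c$ in $\T^g$, and for all $t_1,\dots,t_r\in(0,T]$,
$$
\big(B_N(t_1),\dots,B_N(t_r),\bn-c_N\big)\longrightarrow\big(B^c(t_1),\dots,B^c(t_r),B^c(*)\big)
$$
in distribution.
\item[(iii)] The phase is asymptotically a function of the eigenvalues. For every $t\in(0,T]$ and $\ve>0$ there is $f\in C_c^\infty(\R;\R^g)$ such that, for large $N$,
$$
\Big|B_N(t)-\sum f(\lambda_i)+N\int f\,d\nu_0+\fa_0(f)\Big|<\ve
$$
with probability at least $1-\ve$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) is the random form of \eqref{ey}, and part (ii) identifies the drift which \eqref{ey} leaves free. The law of $B^c$ on $[0,t]$ has density $\vartheta_t(c+W(t))/\vartheta_0(c)$ with respect to that of $W$. For $\beta=2$ this is a quotient of the Riemann theta functions of the two curves. The discrete Gaussian law in (5) now appears as the law of the endpoint of a path that can be read off the entries of $J$.
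\end{remark}

\begin{remark}
The vector $B^c(t)$ has a positive density. So, in contrast to the convex case, the matrix near the index $tN$ has no deterministic approximation. For a deep even quartic double well, $\mu_t\equiv\frac12$, and one sees a matrix of period two with a random phase. By (iii), two Lanczos runs on the same matrix from independent starting vectors asymptotically produce the same phase. Runs on independent matrices do not.
\end{remark}

\begin{remark}
Every finite gap set occurs as $E_0$. Take $h$ of degree $g$ with $\int h\sqrt{R_E}\,dx=0$ over each gap, and let $V'$ be a suitable positive multiple of the polynomial part of $h\sqrt{R_E}$, with $h$ monic. Then $V$ is regular on some $[0,T]$.

The theorem has three limitations. The potential is a polynomial. We stop before the first time at which regularity fails. The convergence in (ii) is that of finite-dimensional distributions.
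\end{remark}

\subsection{Basic ideas of the method and the structure of the paper}

One could try Laplace's method for \eqref{tri}. The phase is a soft mode, and $N$ quadratic corrections of size $1/N$ would have to be summed. We avoid this computation by three observations.

The \emph{first observation} is that \eqref{tri} is a Markov chain, so its past can be replaced. If the last known entries are close to a torus, we replace the earlier ones by the entries of a measure $\nu_t/P$, with a positive polynomial $P$ chosen to give the right phase. The future then belongs to a smaller $\beta$-ensemble conditioned on $O(\log N)$ moments.

The \emph{second observation} is that this conditioning acts on the eigenvalues only through the factor $\prod P(\lambda_i)^{-\beta/2}$. This comes from tilting the gamma variables behind the Dirichlet weights, a device from the large deviation approach \cite{GNR}. By \eqref{sh} the factor moves the center of the discrete Gaussian law by $-\frac12I_t(\log P)$. By \eqref{widom} the same functional is Widom's character. Thus the phase tells us the conditional center of $\bn$.

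The \emph{third observation} is that a discrete Gaussian law cannot be a nontrivial mixture of discrete Gaussian laws with the same covariance parameter. We exhibit a linear statistic which is known from the past and which already leaves this same parameter for $\bn$. It must therefore coincide with the conditional center. Its increments are independent in the Gaussian model for the reason familiar from the free field in a growing domain, cf.\ \cite{HN}.

Section 2 contains deterministic estimates near the torus, and Section 3 the facts on the log-gas. In Section 4 we condition on moments. Section 5 proves Theorem \ref{step} below, and Section 6 derives Theorem \ref{main} from it.

\subsection{The conditional law of the future}

Choose $\Lambda$ with $E_0\subset(-\Lambda+1,\Lambda-1)$. All entries of $J$ are bounded by $\Lambda$ outside an event of probability $e^{-cN}$. \emph{We condition on this bound from now on}; this multiplies \eqref{tri} by a product of indicators. We also enlarge $T$ slightly.

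Fix $\ve\in(0,1/100)$, and put $\eta=N^{-1/2+\ve}$ and $\ell=\lceil A\log N\rceil$, with a large constant $A$ chosen in Section 2. Let $n\le TN$ and $|tN-n|\le1$. Let $\cF_n$ be generated by $x_0,\dots,x_{n+2\ell-1}$. We call an $\cF_n$-measurable phase $\alpha$ \emph{admissible at $n$} if
$$
|x_{n+j}-\cX_t(\alpha-j\mu_t)|\le\eta,\qquad\ell\le j<2\ell .
$$

\begin{theorem}\label{step}
There is $\gamma>0$ such that the following holds for large $N$ on the event that $\alpha$ is admissible at $n$.
\begin{itemize}
\item[(a)] With conditional probability at least $1-e^{-N^\gamma}$ given $\cF_n$, there is $\alpha'$ such that
\begin{align*}
|x_{n+j}-\cX_t(\alpha'-j\mu_t)|&\le\eta/2,&&3\ell\le j<4\ell,\\
|x_{n+j}-\cX_t(\alpha-j\mu_t)|&\le N^\ve\eta,&&\ell\le j<4\ell .
\end{align*}
\item[(b)] Let $t>0$ be fixed and $n=\lfloor tN\rfloor$. There is an $\cF_n$-measurable $Y\in\R^g$ with
\begin{equation}\label{Y}
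Y=c_N+\kappa(t)-N\int_0^{n/N}\mu_s\,ds-\alpha+O(1/N)\pmod{\Z^g},
\end{equation}
such that the total variation distance between the conditional law of $\bn$ and $\mathcal N_\Z(Y,\cC_t/\beta)$ tends to zero in probability. Moreover, if $f\in C_c^\infty$ vanishes near $E_t$, then $\tr f(J)$ differs from an $\cF_n$-measurable variable by a quantity that tends to zero in probability.
\end{itemize}
\end{theorem}

\section{Isospectral tori and Bernstein--Szeg\H o measures}

All constants in this section are uniform in $t\in[0,T]$. We write $\nu=\nu_t$, $E=E_t$, and $\|\cdot\|$ for the norm of $L^2(\nu)$. The space of real polynomials of degree at most $d$ is $\Pi_d$, and $\|\cdot\|_*$ is the dual norm on it. By the inequalities of Nikolskii and Bernstein--Walsh,
\begin{equation}\label{bw}
|\varphi(z)|\le Cd^C\exp\big(Cd\sqrt{\operatorname{dist}(z,E)}\big)\|\varphi\|,\qquad\varphi\in\Pi_d .
\end{equation}

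\begin{lemma}\label{stab}
Let $\sigma$ and $\sigma_1$ be probability measures with $C^{-1}\nu\le\sigma\le C\nu$. There is $C_1$ such that for $d\ge2$ and $\zeta\le d^{-2C_1}$:
\begin{itemize}
\item[(a)] if $\|\sigma_1-\sigma\|_*\le\zeta$ on $\Pi_{2d}$, then $|x_j(\sigma_1)-x_j(\sigma)|\le d^{C_1}\zeta$ for $j<d$;
\item[(b)] if $|x_j(\sigma_1)-x_j(\sigma)|\le\zeta$ for $j<d$, then $\|\sigma_1-\sigma\|_*\le d^{C_1}\zeta$ on $\Pi_{2d}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p_0,\dots,p_d$ be orthonormal for $\sigma$. By \eqref{bw} their Gram matrix in $L^2(\sigma_1)$ is $1+O(d^C\zeta)$. The same is then true of its Cholesky factor, which expresses one orthonormal system through the other.

(b) The moments up to order $2d$ depend only on the first $d$ pairs. So we may assume that the remaining pairs agree. Then the two half-line matrices differ by $O(\zeta)$ in norm, and one of them has spectrum $E$. Write $\varphi$ of each matrix as a Cauchy integral over a contour at distance $d^{-2}$ from $E$, and use the resolvent identity and \eqref{bw}.
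\end{proof}

\begin{lemma}\label{family}
There is a compact family $\cP$ of polynomials of bounded degree, positive on $[-3\Lambda,3\Lambda]$, with this property: for all $t$ and $\alpha$ there is $P\in\cP$ such that $\nu/P$ is a probability measure and $\alpha(\nu/P)=\alpha$.
\end{lemma}

\begin{proof}
We have $\alpha(\nu/P)=\alpha(\nu)+\frac12I(\log P)$. The functional $I$ maps $\Pi_d$ onto $\R^g$ for some $d$, uniformly in $t$. By the open mapping theorem for submersions, the values $\frac12I(\log P)$ with $P\in\Pi_d$ near $1$ cover a fixed ball about $0$. Products of a bounded number of such polynomials cover $\T^g$. A constant factor does not change $I(\log P)$.
\end{proof}

\begin{lemma}\label{bs}
If $A$ is large enough, the following holds for large $N$. Let $P\in\Pi_d$, $d\le4\ell$, satisfy $C^{-1}\le P\le C$ on $E$, and let $\sigma=\nu/P$ be a probability measure. Then
$$
|x_j(\sigma)-\cX_t(\alpha(\sigma)-j\mu_t)|\le1/N,\qquad d/2+2\ell/3\le j<4\ell .
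$$
\end{lemma}

\begin{proof}
The function $1/h_t$ is analytic near $E$. So for large $A$ there is $q\in\Pi_\ell$ with $qh_t=1+O(N^{-2})$ on $E$. Let $\sigma_1$ be the probability measure with density proportional to $\sqrt{|R_E|}/|qP|$ on $E$. The polynomial $qP$ has the sign of $h_t$, which alternates from band to band. Thus $\sigma_1$ is a Bernstein--Szeg\H o measure. Its coefficients coincide with those of an element of the isospectral torus for $j\ge\frac12\deg(qP)+C$, see \cite{Pe}. By \eqref{widom} that element has phase $\alpha(\sigma_1)=\alpha(\sigma)+O(N^{-2})$. Since $d\sigma_1/d\sigma=1+O(N^{-2})$, Lemma \ref{stab}(a) finishes the proof.
\end{proof}

We fix this $A$. Let $\gamma>0$ be small. By \eqref{bw} there is $\delta>0$ such that
\begin{equation}\label{sup}
|\varphi(z)|\le N^\gamma\|\varphi\|\qquad\text{for }\varphi\in\Pi_{16\ell},\ \operatorname{dist}(z,E)\le3\delta ,
\end{equation}
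when $N$ is large. Put $U=E+[-\delta,\delta]$. By Cauchy's estimate, \eqref{sup} also controls each derivative of $\varphi$ near $U$.

We write $u\lesssim v$ if $u\le CN^{k\gamma}v$, where $k$ is an absolute constant that only counts how often such factors have been used. We take $\gamma$ so small that all the factors $N^{k\gamma}$ below are less than $N^{\ve/10}$. Powers of $\ell$ are absorbed in this notation.

\section{The log-gas}

Let $M=N-n$ and $|tN-n|\le1$. The \emph{$M$-point model} consists of $M$ eigenvalues with the density \eqref{gas}, still with the weight $e^{-\beta NV/2}$, together with Dirichlet weights. By (4) its Jacobi matrix has density proportional to $e^{-\frac{\beta N}2\tr V}\prod_ja_j^{\beta(M-j)-1}$.

Let $\rho=M^{-1}\sum\delta_{\lambda_i}$, so that $X(f)=M\int f\,d(\rho-\nu)$. We call $\lambda$ \emph{regular} if all $\lambda_i$ lie in $U$ and
\begin{equation}\label{conc}
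|X(f)|\le N^{1/2+\gamma}\|f'\|_\infty\quad\text{for all Lipschitz }f .
\end{equation}
We use two standard estimates. The condition \eqref{conc} fails with probability at most $e^{-N^{1+\gamma}}$ \cite{MM}. Some $\lambda_i$ lies outside $U$ with probability at most $e^{-cN}$ \cite[Section 3]{BG}. The constants in their proofs are uniform for $t\in[0,T]$.

Suppose we restrict the gas to $[-3\Lambda,3\Lambda]$ and multiply its density by $\prod P(\lambda_i)^{-\beta/2}$, $P\in\cP$. Up to a constant this factor is $e^{O(N^{1/2+\gamma})}$ on the event \eqref{conc}, and it is always $e^{O(N)}$. Hence
\begin{equation}\label{bad}
\lambda\text{ is regular in the tilted gas with probability at least }1-e^{-cN}.
\end{equation}
For regular $\lambda$, by \eqref{sup} and \eqref{conc}, the norms of $L^2(\rho)$ and $L^2(\nu)$ are comparable on $\Pi_{8\ell}$.

\begin{lemma}\label{unif}
Fix $t$ and a compact interval, and consider smooth $f$ supported in it. For the gas in (5) there are $k,c,C$ such that $\E\,e^{|X(f)|}\le C$ for all $M$ and all $f$ with $\|f\|_{C^k}\le c$. The formula \eqref{sh} is uniform on compact subsets of any finite-dimensional space of such functions.
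\end{lemma}

\begin{proof}
The functions $f\mapsto\log\E e^{X(f)}$ are convex and continuous on a Fr\'echet space, and by \eqref{sh} they are pointwise bounded. By Baire's theorem they are uniformly bounded above on a neighborhood of some $f_0$. Convexity and the bound at $-f_0$ move this neighborhood to the origin. In finite dimensions, pointwise bounded convex functions are locally equi-Lipschitz, which gives the second claim.
\end{proof}

If $t$ is fixed, the $M$-point model is the gas in (5) tilted by $\exp(-\frac\beta2s\sum V(\lambda_i))$, where
\begin{equation}\label{s}
s=N-\frac M{1-t}=\frac{n-tN}{1-t}
\end{equation}
is bounded. Since eigenvalues outside $U$ can be neglected, $V$ and $\log P$ may be multiplied here by a smooth cutoff. By \eqref{sh} the densities of all these tilts are bounded in $L^2$. So events of probability $o(1)$ keep this property after tilting.

\section{Conditioning on the first coefficients}

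Put $K=4\ell$. We write $w_i=G_i/S$, where the $G_i$ are independent gamma variables of shape $\beta/2$ and rate $1$, and $S=\sum G_i$. The sum $S$ is independent of $(\lambda,w)$. Define the random functional
$$
y(\varphi)=\frac2{\beta M}\sum_iG_i\varphi(\lambda_i),\qquad\varphi\in\Pi_K .
$$
It carries the same information as $S$ together with the first $2\ell$ pairs. For $P\in\Pi_K$ positive at all $\lambda_i$, the factor
\begin{equation}\label{tilt}
\exp\Big(-\sum G_i(P(\lambda_i)-1)\Big)
\end{equation}
is a function of $y$. Multiplying the joint density by it gives $G_i$ the rate $P(\lambda_i)$, and multiplies the density of $\lambda$ by $\prod P(\lambda_i)^{-\beta/2}$. Conditional laws given $y$ are unchanged. With these rates, the mean of $y$ given $\lambda$ is the functional $\rho/P:\varphi\mapsto\int\varphi P^{-1}d\rho$.

\subsection{Choice of the rates}

\begin{lemma}\label{solve}
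Let $\rho$ be either $\nu$ or the empirical measure of a regular $\lambda$. Let $P_0\in\Pi_K$ with $C^{-1}\le P_0\le C$ on $U$, and let $\zeta=\|y-\rho/P_0\|_*\le N^{-1/4}$. Then there is $P_1\in\Pi_K$ with $\rho/P_1=y$ on $\Pi_K$, $\|P_1-P_0\|\le C\zeta$, and
$$
0\le\int\log\frac{P_1}{P_0}\,d\rho-y(P_1-P_0)\le C\zeta^2 .
$$
\end{lemma}

\begin{proof}
Consider $F(P)=\int\log P\,d\rho-y(P)$ on the ball $\|P-P_0\|\le C_1\zeta$. By \eqref{sup}, $P-P_0$ is uniformly small on $U$ in this ball. Thus the Hessian of $F$ lies between $-C$ and $-C^{-1}$, with $C$ independent of $C_1$. The gradient at $P_0$ has norm $\zeta$. For large $C_1$ the maximum is attained at an interior point $P_1$, and $0\le F(P_1)-F(P_0)\le C\zeta^2$.
\end{proof}

Let $\varphi_0,\dots,\varphi_K$ be orthonormal in $L^2(\nu)$, and put $\Phi=(\varphi_0,\dots,\varphi_K)$.

\begin{lemma}\label{llt}
Let $\lambda$ be regular, and let the $G_i$ have rates $r_i\in[C^{-1},C]$. Let $\Sigma=\frac\beta2\sum r_i^{-2}\Phi(\lambda_i)\Phi(\lambda_i)^T$. The density of $\sum G_i\Phi(\lambda_i)$ is everywhere at most
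$$
(1+o(1))(2\pi)^{-(K+1)/2}(\det\Sigma)^{-1/2},
$$
and at the mean it is of this form. The error is uniform.
\end{lemma}

\begin{proof}
The characteristic function is $\prod(1-i\psi(\lambda_i)/r_i)^{-\beta/2}$, where $\psi=\langle\xi,\Phi\rangle$ and $\|\psi\|=|\xi|$. The eigenvalues of $\Sigma$ are comparable to $M$.

Let $|\xi|\le M^{-2/5}$. After centering, the characteristic function equals $e^{-\langle\Sigma\xi,\xi\rangle/2}$ times $1+O(\sum|\psi(\lambda_i)|^3)$, and by \eqref{sup} the last sum is $\lesssim M^{-1/5}$.

Let $|\xi|>M^{-2/5}$. Since $\int\psi^2d\rho\ge c|\xi|^2$ and $|\psi|\le N^\gamma|\xi|$ on $U$, at least $cMN^{-2\gamma}$ of the points satisfy $|\psi(\lambda_i)|\ge c|\xi|$. The modulus of the characteristic function is therefore at most $(1+c|\xi|^2)^{-cMN^{-2\gamma}}$. Its integral over this region is at most $e^{-M^{1/6}}$, and so is that of the Gaussian. This is negligible compared with $(\det\Sigma)^{-1/2}\ge e^{-C\log^2N}$. Fourier inversion gives both claims.
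\end{proof}

\subsection{The conditioned model}

\begin{proposition}\label{cond}
Let $P\in\cP$ and let $\sigma=\nu/P$ be a probability measure. Let $|z_j-x_j(\sigma)|\le2\eta$ for $j<2\ell$. Let $\cB$ be the event that the first $2\ell$ pairs of the $M$-point model are within $N^{-3}$ of the $z_j$, and all its entries are bounded by $\Lambda$. There is $P_*\in\Pi_K$ with $\|P_*-P\|\lesssim\eta$, such that $\sigma_*=\nu/P_*$ is a probability measure and the following holds conditionally on $\cB$.
\begin{itemize}
\item[(a)] With probability at least $1-\frac12e^{-N^\gamma}$ one has $|x_j-x_j(\sigma_*)|\lesssim N^{-1/2}$ for all $j<4\ell$.
\item[(b)] If $t$ is fixed, the law of $\lambda$ is within $o(1)$ in total variation of the $M$-point gas restricted to $U$ and tilted by $\prod P(\lambda_i)^{-\beta/2}$. The error is uniform in $P$ and $z$.
\end{itemize}
\end{proposition}

\begin{proof}
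Let $y_0$ be the moment functional on $\Pi_K$ determined by $z$. Lemma \ref{stab}(b) gives $\|y_0-\sigma\|_*\lesssim\eta$. Lemma \ref{solve} for $\nu$ gives $P_*$ with $\nu/P_*=y_0$. In particular $x_j(\sigma_*)=z_j$ for $j<2\ell$.

Since $S$ is independent of $(\lambda,w)$, we may add the condition $0\le S-\beta M/2\le1$ to $\cB$. Then $\cB$ says that the entries are bounded and $y$ lies in a certain set $\cY$. By Lemma \ref{stab}, applied at $\sigma_*$, this set lies within $C/N$ of $y_0$ and contains a ball of radius $N^{-4}$. For regular $\lambda$ the bound on the entries is automatic.

Let $\lambda$ be regular and $y\in\cY$. By \eqref{sup} and \eqref{conc},
\begin{equation}\label{zeta}
\zeta:=\|y-\rho/P_*\|_*\le\frac CN+\frac1M\Big(\sum_{k=0}^KX(\varphi_k/P_*)^2\Big)^{1/2}\lesssim N^{-1/2}.
\end{equation}
Lemma \ref{solve} gives $P_1=P_1(\lambda,y)$ with $\rho/P_1=y$ and $\|P_1-P_*\|\lesssim N^{-1/2}$. Let $p_Q$ be the density of $\sum G_i\Phi(\lambda_i)$, at the point corresponding to $y$, when the rates are $Q(\lambda_i)$. For $Q=P$ or $P_*$,
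\begin{equation}\label{dens}
p_Q=p_{P_1}\exp\Big(-\frac{\beta M}2\Big[\int\log\frac{P_1}Q\,d\rho-y(P_1-Q)\Big]\Big).
\end{equation}
Under the rates $P_1$ our point is the mean, so Lemma \ref{llt} evaluates $p_{P_1}$. The matrix $\Sigma/M$ differs from $\frac\beta2\int\Phi\Phi^TP_*^{-2}d\nu$ by $\lesssim N^{-1/2}$. Hence
\begin{equation}\label{p0}
p_{P_1}=(1+o(1))\,p^0,\qquad p^0\ge e^{-C\log^2N},
\end{equation}
where $p^0$ depends neither on $\lambda$ nor on $y$.

\emph{Irregular configurations.} On $\cB$ the spectrum lies in $[-3\Lambda,3\Lambda]$, and we can tilt by \eqref{tilt} with the polynomial $P$. This factor varies by a bounded ratio over $\cY$. For regular $\lambda$ we have $\|y-\rho/P\|_*\lesssim\eta$, so the bracket in \eqref{dens} for $Q=P$ is $\lesssim\eta^2$ by Lemma \ref{solve}. With \eqref{p0} this shows that $\cB$ has tilted probability at least $e^{-N^{3\ve}}$. By \eqref{bad}, given $\cB$, the configuration is irregular with probability at most $e^{-cN}$.

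\emph{Proof of (a).} Fix a regular $\lambda$ and $y\in\cY$, and use the rates $P_1(\lambda_i)$. For $\psi\in\Pi_{8\ell}$ with $\|\psi\|=1$ let
$$
Z=\sum G_i\psi(\lambda_i)-\frac{\beta M}2\int\frac\psi{P_1}\,d\rho,\qquad\theta=\pm M^{-1/2}.
$$
Then $\E e^{\theta Z}\le C$. The conditional expectation of $e^{\theta Z}$ given $y$ equals $\E e^{\theta Z}$ times the quotient of two densities, one for the rates $P_1-\theta\psi$ and one for $P_1$. By Lemma \ref{llt} this quotient is at most $1+o(1)$. So $|Z|\le2\sqrt M N^\gamma$ with conditional probability at least $1-Ce^{-2N^\gamma}$.

Apply this to an orthonormal basis of $\Pi_{8\ell}$. Since $|\int\psi P_1^{-1}d\rho-\int\psi\,d\sigma_*|\lesssim N^{-1/2}$, we obtain $\|\sum w_i\delta_{\lambda_i}-\sigma_*\|_*\lesssim N^{-1/2}$ on $\Pi_{8\ell}$. Lemma \ref{stab}(a) gives (a).

\emph{Proof of (b).} Fix $y\in\cY$, and use \eqref{dens} with $Q=P_*$ and \eqref{p0}. On regular configurations, the conditional law of $\lambda$ has density proportional to $(1+o(1))e^{-\Delta(\lambda)}$ with respect to the gas tilted by $\prod P_*(\lambda_i)^{-\beta/2}$, where
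$$
0\le\Delta(\lambda)\le CM\zeta^2 .
$$
By \eqref{sup}, $\log(P_*/P)$ tends to zero near $U$ with all derivatives. By Lemma \ref{unif} we may therefore replace the tilt by $P_*$ with the tilt by $P$, at a cost $o(1)$ in total variation. The same lemma and \eqref{sup} give $\max_k|X(\varphi_k/P_*)|\lesssim1$ with probability $1-o(1)$. By \eqref{zeta}, $\Delta\to0$ in probability. Since $\Delta\ge0$, the density tends to $1$ in $L^1$, uniformly in $y$.
\end{proof}

\section{Proof of Theorem \ref{step}}

Let $\alpha$ be admissible at $n$. Choose $P\in\cP$, measurably in $\alpha$, so that $\sigma=\nu_t/P$ is a probability measure with $\alpha(\sigma)=\alpha$. Put
$$
z_j=x_j(\sigma)\quad(j<\ell),\qquad z_j=x_{n+j}\quad(\ell\le j<2\ell).
$$
By Lemma \ref{bs}, $|z_j-x_j(\sigma)|\le2\eta$.

Since $V$ is a polynomial, the law of the remaining entries of $J$ given $\cF_n$ depends only on the last $\deg V$ known pairs. It is also the conditional law of the remaining entries of the $M$-point model, with bounded entries, given that its first $2\ell$ pairs equal $z$. Indeed, $\beta(M-j)=\beta(N-n-j)$, so the two densities have the same form. Changing the given pairs by $N^{-3}$ changes the conditional density by a factor $1+O(N^{-2})$. Up to such a factor, then, the future of $J$ is distributed as in Proposition \ref{cond}.

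\begin{proof}[Proof of (a)]
By Proposition \ref{cond}(a), with the required probability,
$$
|x_{n+j}-x_j(\sigma_*)|\lesssim N^{-1/2},\qquad\ell\le j<4\ell .
$$
Lemma \ref{bs} for $P_*$ gives the first inequality, with $\alpha'=\alpha(\sigma_*)$. Lemma \ref{stab}(a) gives $|x_j(\sigma_*)-x_j(\sigma)|\lesssim\eta$ for $j<4\ell$. Now Lemma \ref{bs} for $P$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of (b)]
Let $J'$ be obtained from $J$ by deleting the first $n$ rows and columns and replacing the first $2\ell$ pairs by $z$. Then $J'$ and $J$ agree from the index $n+\ell$ on.

If two Jacobi matrices with entries bounded by $\Lambda$ agree within distance $d$ of a site, then the diagonal entries of $f$ of these matrices at this site differ by $O(d^{-3})$. This follows by approximating the smooth function $f$ by polynomials of degree $d$. Split both traces at the index $n+\lfloor3\ell/2\rfloor$. The parts to the right agree up to $o(1)$. The parts to the left are determined by $\cF_n$ up to $o(1)$. Thus
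\begin{equation}\label{split}
\tr f(J)=\tr f(J')+(\cF_n\text{-measurable})+o(1).
\end{equation}
Changes of size $N^{-3}$ in $2\ell$ pairs affect $\tr f(J')$ by $o(1)$. So, up to such an error, Proposition \ref{cond}(b) describes the conditional law of $\tr f(J')$.

If $f$ vanishes near $E_t$, the tilted gas has no points in its support, with probability $1-o(1)$. This proves the last assertion of (b).

Now take $f=\chi$. Let $\bn'$ count the points of the tilted gas in the bands. By \eqref{split}, with probability $1-o(1)$ the integer vectors $\bn$ and $\bn'$ differ by an $\cF_n$-measurable integer vector.

It remains to find the law of $\bn'$. By \eqref{s}, the tilted gas is the gas in (5) tilted by $e^{X(f_0)}$, where $f_0=-\frac\beta2(\log P+sV)$ near $E_t$. Divide \eqref{sh} for $f_0+\langle\xi,\chi\rangle$ by \eqref{sh} for $f_0$. The quotient is $1+o(1)$ times the Laplace transform of $m-M\be_t$, where $m$ has the law $\mathcal N_\Z(Y',\cC_t/\beta)$ and
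$$
Y'=M\be_t+u_t-\frac s2I_t(V)-\frac12I_t(\log P).
$$
This is uniform in $P$ and $s$ by Lemma \ref{unif}. For lattice variables it implies closeness in total variation.

On $E_t$ we have $V(x)=2(1-t)\int\log|x-y|\,d\nu_t(y)+\mathrm{const}$. So \eqref{Ilog} gives $I_t(V)=2(1-t)(\mu_t-\be_t)$. Together with \eqref{s} and \eqref{br},
$$
M\be_t-\frac s2I_t(V)=(1-t)N\be_t-(n-tN)\mu_t=N\be_0-N\int_0^{n/N}\mu_r\,dr+O(1/N).
$$
Finally, $-\frac12I_t(\log P)=\alpha(\nu_t)-\alpha$ in $\T^g$. Adding the measurable integer vector to $Y'$ we obtain $Y$ and \eqref{Y}.
\end{proof}

\section{Proof of the main Theorem \ref{main}}

\subsection{Following the tori}

The divisor of an element of the isospectral torus is a smooth function of finitely many consecutive entries \cite{Te}. Hence for some $L$ the map $\alpha\mapsto(\cX_t(\alpha-j\mu_t))_{j=0}^L$ is an embedding, with Lipschitz constants uniform in $t$. It also depends smoothly on $t$. We define $\alpha_n$ as a point whose image, for $t=n/N$, is nearest to $(x_n,\dots,x_{n+L})$.

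For regular $\lambda$, exponential moments of the unconditioned gamma variables give $\|\sum w_i\delta_{\lambda_i}-\nu_0\|_*\lesssim N^{-1/2}$ on $\Pi_{4\ell}$, outside an event of probability $e^{-N^\gamma}$. By Lemmas \ref{stab} and \ref{bs}, the phase $\alpha(\nu_0)$ is then admissible at $0$.

Apply Theorem \ref{step}(a) at $n=0,2\ell,4\ell,\dots$. Its first inequality produces an admissible phase at $n+2\ell$, because the change of $t$ costs only $O(\ell^2/N)$. Its second inequality shows that each window $[n+\ell,n+4\ell)$ is within $N^{-1/2+2\ve}$ of a single element of the torus. Consecutive windows overlap in $\ell$ sites, and there are fewer than $N$ steps. Since $\ve$ is arbitrary, the embedding property gives (i), with a smaller $\gamma$.

\subsection{From the conditional center to Brownian motion}

Fix $t\in(0,T]$ and $n=\lfloor tN\rfloor$. By (i), the $\cF_n$-measurable phase $\alpha=\alpha_{n+\ell}+\ell\mu_t$ is admissible at $n$, and $\alpha=\alpha_n+o(1)$, with probability $1-o(1)$. Let $Y$ be given by Theorem \ref{step}(b). We define $B_N(t)$ as the solution of \eqref{phase} nearest to $Y-c_N$. Then $B_N(t)=Y-c_N+o(1)$ in probability. Since $\bn-c_N$ is tight and $\bn-Y$ is tight, so is $B_N(t)$. From now on $c_N\to c$; every sequence has a subsequence of this kind.

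Let $\Gamma$ be the centered Gaussian field with covariance $D_0/\beta$. Formula \eqref{sh} at time $0$ says that, jointly for finitely many $f\in C_c^\infty$,
\begin{equation}\label{field}
\big(X(f)-\fa_0(f),\ \bn-c_N\big)\longrightarrow\big(\Gamma(f),\Gamma(\chi)\big)\ \text{ conditioned on }c+\Gamma(\chi)\in\Z^g .
\end{equation}
Indeed, the right-hand side has Laplace transform $e^{D_0(f,f)/2\beta}\vartheta_0(c+I_0(f)/\beta)/\vartheta_0(c)$, as one sees by shifting the Gaussian measure. Here and below $X(f)=\tr f(J)-N\int f\,d\nu_0$.

Put $f^t=\chi-\omega^t$ on $E_0$. For $0\le s\le t$ the function $\omega^s-\omega^t$ vanishes on $E_t$, and $\omega^t$ is harmonic off $E_t$. So $D_0(\omega_i^s,\omega_j^t)=(\cC_t)_{ij}$. It follows that
\begin{equation}\label{W}
\big(\Gamma(f^t)\big)_{t\le T},\ \Gamma(\chi)\quad\text{have the law of}\quad\big(W(t)\big)_{t\le T},\ W(*).
\end{equation}
The matrix $\cC_0-\cC_t$ is positive definite for $t>0$. Otherwise some $\langle\xi,\omega^t\rangle$, $\xi\ne0$, would be constant on an interval of $E_0\setminus E_t$. Its normal derivative vanishes there by symmetry, so it would be constant everywhere.

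Truncate $\omega^t_j$ near its values $0$ and $1$, rescale, and mollify. In this way we approximate $f^t$, in the norm of $D_0$, by smooth compactly supported $f$ that vanish near $E_t$.

\begin{lemma}\label{rigid}
Let $Z_N=X(f)-\fa_0(f)$. If $f$ as above is close enough to $f^t$, then for large $N$ the difference $B_N(t)-Z_N$ is smaller than a prescribed $\ve>0$ with probability at least $1-\ve$.
\end{lemma}

\begin{proof}
Let $(B,Z,m)$ be a subsequential limit in law of $(B_N(t),Z_N,\bn-c_N)$, so that $m\in\Z^g-c$. By Theorem \ref{step}(b), both $B_N(t)$ and $Z_N$ are $\cF_n$-measurable up to $o(1)$. The same theorem gives
$$
\mathbf P(m\mid B,Z)\ \propto\ e^{-\frac\beta2\langle Q(m-B),m-B\rangle},\qquad Q=\cC_t^{-1}.
$$
On the other hand, \eqref{field} and Gaussian regression of $\Gamma(\chi)$ on $\Gamma(f)$ give
$$
\mathbf P(m\mid Z)\ \propto\ e^{-\frac\beta2\langle\tilde Q(m-HZ),m-HZ\rangle}
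$$
with deterministic matrices $H$ and $\tilde Q$. By \eqref{W}, $H\to1$ and $\tilde Q\to Q$ as $f\to f^t$.

For $e\in\Z^g$, Bayes' formula gives
$$
\E\Big[\frac{\mathbf P(m+e\mid B,Z)}{\mathbf P(m\mid B,Z)}\ \Big|\ Z,m\Big]=\frac{\mathbf P(m+e\mid Z)}{\mathbf P(m\mid Z)} .
$$
The normalizing constants cancel in both quotients. With $\Xi=Q(B-m)-\tilde Q(HZ-m)$ the identity becomes
$$
\E\big[e^{\beta\langle e,\Xi\rangle}\mid Z,m\big]=e^{\frac\beta2\langle(Q-\tilde Q)e,e\rangle}.
$$
Take $e=\pm e_j$, where $e_j$ are the coordinate vectors, and average. We get
$$
\E\cosh(\beta\Xi_j)=e^{\frac\beta2(Q-\tilde Q)_{jj}}\longrightarrow1\qquad(f\to f^t).
$$
Thus $\Xi\to0$ in probability, at a rate independent of the subsequence. The pairs $(Z,m)$ remain tight as $f\to f^t$. Hence $B-Z\to0$ in probability.
\end{proof}

\begin{proof}[Finishing the proof of Theorem \ref{main}]
The bounds in Lemma \ref{rigid} are uniform in $c\in\T^g$, because $H$ and $\tilde Q$ do not depend on $c$ and the laws in \eqref{field} are uniformly tight. This proves (iii).

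For (ii), apply the lemma at each of the times $t_1,\dots,t_r$. Then pass to the limit $N\to\infty$ in the corresponding linear statistics by \eqref{field}, and let the test functions tend to $f^{t_1},\dots,f^{t_r}$. The conditioned Gaussian law depends continuously on the covariance, since $\Gamma(\chi)$ is fixed and nondegenerate. By \eqref{W} the limit is $(B^c(t_1),\dots,B^c(t_r),B^c(*))$.
\end{proof}

\end{document}
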